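\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nn}{\mathcal N}
\numberwithin{equation}{section}
\title{Spanning-Tree Maximization Selects the Cube\\in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all sufficiently large $n$, the $n\times n\times n$ cube has more spanning trees than any other connected set of $n^3$ vertices of the cubic lattice. This establishes the three-dimensional case of a conjecture of Zhang for all but finitely many $n$. For arbitrary cardinality $N$, we determine the surface term of the maximal logarithmic count and show that every maximizer is within $O(N^{5/6})$ vertices of a cube. Unlike in the plane, there are infinitely many $N$ for which no maximizer has minimum edge boundary. The proof combines a determinant inequality for graphs with varying cross-sections with an averaging argument over the three coordinate directions.
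\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How should $N$ vertices be placed in the cubic lattice so that they induce as many spanning trees as possible? The leading term of the logarithmic count is proportional to the volume, so the best shape is decided at the surface. The surface cost is not a count of missing edges. It comes from a determinant, in which distant parts of the boundary interact.

A \emph{domain} is a finite connected set $S\subset\Z^3$, regarded as an induced subgraph. Let $\tau(S)$ be its number of spanning trees, let $M_N$ be the maximum of $\tau$ over $N$-vertex domains, and put $Q_n=\{1,\dots,n\}^3$. Domains may have cavities, tunnels and overhangs.

The conjecture that squares solve the planar problem is recorded by Procaccia and Tucker-Foltz \cite{PTF}. Zhang \cite{Z1} proved it, found the planar maximizers for every $N$, and showed that they all minimize the edge boundary. In dimension $d\ge3$, he proved that the cube is optimal among boxes with $n^d$ vertices and conjectured that it is the unique optimum among all connected sets \cite{Z2}. He also asked whether maximizers remain edge-isoperimetric \cite[Section 9]{Z1}. We address both questions for $d=3$.

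\subsection{Shape of the maximizers}

\begin{theorem}[Maximality of the cube]\label{thm:cube}
There is $n_0$ such that, for $n\ge n_0$, every domain with $n^3$ vertices satisfies $\tau(S)\le\tau(Q_n)$, with equality only for translates of $Q_n$.
\end{theorem}

The planar isoperimetric theorem, however, does not extend.

\begin{theorem}\label{thm:noniso}
For every sufficiently large integer $j$, no maximizer with $N=j^9-j^5$ vertices has minimum edge boundary among $N$-vertex subsets of $\Z^3$.
\end{theorem}

\subsection{A sharp bound and stability}

Both theorems rest on one estimate for all domains. Let $p(S)$ be half the number of lattice edges leaving $S$, and let $X(S)=p(S)-3|S|^{2/3}\ge0$ be the isoperimetric excess. A \emph{slice} is a nonempty intersection of $S$ with a lattice plane perpendicular to an axis. Let $r(S)$ count the slices, in all three directions, that are not rectangles. Put
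\[
\Psi(N)=hN-3\sigma N^{2/3}-3\rho N^{1/3}-\tfrac5{12}\log N,
\]
where $h=1.673\ldots$, $\sigma=0.439\ldots$ and $\rho=0.308\ldots$ are defined in \eqref{eq:constants}.

\begin{theorem}\label{thm:bound}
There are absolute constants $c,C>0$ such that every domain satisfies
\[
\log\tau(S)\le\Psi(|S|)-c\bigl(X(S)+r(S)\bigr)+C.
\]
\end{theorem}

All four terms of $\Psi$ are sharp, since $\log\tau(Q_n)=\Psi(n^3)+O(1)$.

\begin{corollary}\label{cor:shape}
We have $\log M_N=hN-3\sigma N^{2/3}+O(N^{1/3})$, and every $N$-vertex maximizer differs from a cube in $O(N^{5/6})$ vertices. If $|S|=n^3$ and $n\ge n_0$, then
\[
\log\frac{\tau(Q_n)}{\tau(S)}\ge c\,n^2\Bigl(\min_{z\in\Z^3}\frac{|S\triangle(z+Q_n)|}{n^3}\Bigr)^2 .
\]
\end{corollary}

\subsection{The slice comparison}

Planar duality drives the argument of \cite{Z1} and is unavailable for $S$. We apply it to the slices instead. A transfer inequality bounds $\log\tau(S)$ by one term for each slice and one for each pair of consecutive slices. The first is the logarithmic count per layer of a long prism over the slice. The second involves only planar determinants. For the cube, the inequality loses less than $0.1$.

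The main difficulty is that slices may be disconnected. We join their components by weak links, at a fixed cost per component. This cost exceeds what a small component loses in its own slice. However, the estimates for one direction contain the Euler characteristics of the slices in the other two. Adding the three directions therefore penalizes each component twice more, and this pays for its link.

\subsection{Proof ingredients and related work}

The volume bound $\log\tau(S)\le h|S|$ is due to Lyons; see \cite[Section 2]{Tapp}. Tapp \cite{Tapp} proved planar bounds involving the boundary, and we adapt his insertion argument for our lower bound. Box asymptotics in every dimension were obtained by Louis \cite{Louis}. Elimination by layers is standard \cite{Molinari}, and the reflection matrices of Section~\ref{sec:transfer} are borrowed from transmission-line theory. The new point is a function of these matrices that stays controlled when the cross-section grows or shrinks. We also use the planar asymptotics of \cite{Z1}, the solution of the edge-isoperimetric problem in $\Z^3$ \cite{AB,AC}, and its stability \cite{EFKY}. For comparison with Corollary~\ref{cor:shape}, edge-isoperimetric sets lie within $O(N^{3/4})$ vertices of a cube \cite{MPSS}.

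Section~\ref{sec:prelim} sets up notation. Sections~\ref{sec:transfer}--\ref{sec:average} prove Theorem~\ref{thm:bound}, and Sections~\ref{sec:cube} and~\ref{sec:general} derive the other results. The appendices contain planar estimates and numerical values.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive absolute constants that may change between occurrences.

\subsection{Planar sets and slices}

A \emph{segment} of a lattice set is a maximal run of its vertices on a lattice line. A \emph{gap} is the run of vacancies between two consecutive segments of a line. Thus $p(S)$ is the number of segments of $S$.

For a finite subgraph $T$ of $\Z^2$ with $|T|$ vertices, put
\[
p(T)=2|T|-|E(T)|,\qquad x(T)=p(T)-2\sqrt{|T|}.
\]
If $T$ is induced, $p(T)$ again counts segments. If $T$ meets $a$ columns and $b$ rows, then $p(T)\ge a+b\ge2\sqrt{|T|}$. Let $m(T)+1$ be the number of components. Since $\sqrt a+\sqrt b-\sqrt{a+b}>1/2$ for $a,b\ge1$, we have $m(T)\le x(T)$.

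A bounded face of $T$ is a \emph{square} if it is a single unit cell, and a \emph{hole} otherwise. With $\eta(T)$ the number of holes, Euler's formula gives
\[
\chi(T):=|T|-|E(T)|+\#\{\text{squares}\}=m(T)+1-\eta(T).
\]
The slices of a domain in a fixed direction are written $T_1,\dots,T_H$ and regarded as subsets of one copy of $\Z^2$. Consecutive slices intersect.

\subsection{Determinants}

Let $L_T$ be the Laplacian of $T$. For a symmetric matrix that annihilates constants, $\det$ means any principal cofactor. For a Laplacian this is the weighted tree count $\tau$. Let $\tau^+(T)$ be the product of the tree counts of the components of $T$.

Adding an edge of conductance $w$ within a component multiplies the count by $1+w\mathcal R$, where $\mathcal R$ is the effective resistance between its ends. By Rayleigh monotonicity, this factor does not increase when the network is enlarged.

\subsection{Paths and boxes}

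Let $\langle\cdot\rangle$ denote the average over independent variables $s,t$, each distributed as $2-2\cos\vartheta$ with $\vartheta$ uniform in $[0,\pi]$. Set
\[
\gamma(z)=\operatorname{arcosh}(1+z/2)=\langle\log(z+s)\rangle,\qquad \omega(z)=\tfrac12\log(1+4/z),
\]
\begin{equation}\label{eq:constants}
h=\langle\gamma(s+t)\rangle,\qquad\sigma=\langle\omega(s+t)\rangle,\qquad\rho=\tfrac12\langle\omega(s)-\omega(s+4)\rangle.
\end{equation}
The Laplacian $L_a$ of the $a$-vertex path satisfies
\begin{equation}\label{eq:path}
\log\det(z+L_a)=a\gamma(z)-\omega(z)+\log\bigl(1-e^{-2a\gamma(z)}\bigr).
\end{equation}
Averaging gives
\begin{equation}\label{eq:pathavg}
\langle\tr\gamma(s+L_a)\rangle=ha-\sigma-\varepsilon(a),\qquad
\langle\tr\omega(s+L_a)\rangle=\sigma a+\rho+\varepsilon'(a),
\end{equation}
where
\[
\varepsilon(a)=-\bigl\langle\log(1-e^{-2a\gamma(s+t)})\bigr\rangle,\qquad
\varepsilon'(a)=\frac12\Bigl\langle\log\frac{1-e^{-2a\gamma(s+4)}}{1-e^{-2a\gamma(s)}}\Bigr\rangle .
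\]
Both are positive and decreasing, and $\varepsilon'(a)-\varepsilon(a)<0.067$ for all $a\ge1$ (Appendix~\ref{app:numbers}).

For a box $\mathcal B$ with sides $a_1,a_2,a_3=(1+o(1))n$, Appendix~\ref{app:planar} gives
\begin{equation}\label{eq:box}
\log\tau(\mathcal B)=h|\mathcal B|-\sigma p(\mathcal B)-\rho(a_1+a_2+a_3)-\tfrac54\log n+O(1).
\end{equation}

\section{A transfer inequality for varying cross-sections}\label{sec:transfer}

The determinant of a prism factors over the spectrum of its base. When the cross-section varies, an inequality survives.

\subsection{The inequality}

For a positive semidefinite matrix $A$, define
\[
Y(A)=2\tanh\frac{\gamma(A)}2=2\sqrt{\frac A{A+4}},\qquad B(A)=-\log\det\bigl(Y(A)/2\bigr).
\]
The function $Y$ is operator monotone. If $A$ is positive definite, then $B(A)=\tr\omega(A)$. If $A$ is the Laplacian of a connected network on a set $V$, then
\begin{equation}\label{eq:B}
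B(A)=\frac12\log\frac{|V|\det(4+A)}{4\,\tau(A)}.
\end{equation}

Let $V_1,\dots,V_H$ be finite nonempty sets, and let $A_k$ be a positive semidefinite matrix on $V_k$. Let $\mathbf L$ be the matrix of the quadratic form
\[
\sum_{k=1}^H\phi_k^{\mathsf T}A_k\phi_k+\sum_{k=1}^{H-1}\sum_{v\in V_k\cap V_{k+1}}\bigl(\phi_k(v)-\phi_{k+1}(v)\bigr)^2 .
\]
For $1\le k<H$, let $J_k$ be a matrix on $V_k\cup V_{k+1}$ that dominates the extensions by zero of $A_k$ and $A_{k+1}$. Put $J_0=A_1$ and $J_H=A_H$.

\begin{proposition}\label{prop:transfer}
Suppose that either (i) all $A_k,J_k$ are positive definite, or (ii) the kernel of each consists of the constants, and consecutive sets $V_k$ intersect. Then
\[
\log\det\mathbf L\le\sum_{k=1}^H\bigl(\tr\gamma(A_k)+B(A_k)\bigr)-\sum_{k=0}^HB(J_k).
\]
\end{proposition}

\begin{proof}
Remove the couplings between layers. Join each vertex to a lower and an upper \emph{port} by edges of conductance two. For $v\in V_k\cap V_{k+1}$, identify its upper port in layer $k$ with its lower port in layer $k+1$. Eliminating all ports recovers $\mathbf L$, so the enlarged matrix has determinant $\det\mathbf L\prod_k4^{|V_k|}$.

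Now eliminate from the bottom instead. Let $Z$ be the product of the pivots so far, and let $R\ge0$ be the form that the eliminated part induces on the current ports. For a reference form $Y$ on these ports, let $\mu_i$ be the eigenvalues of $\Lambda=Y^{-1/2}RY^{-1/2}$, and put
\[
\Nn(R,Y)=\prod_i\max\{1+\mu_i,\,2\mu_i\}.
\]
In case (ii), inverses and relative eigenvalues are taken modulo constants. Initially $R=0$ and $Z\Nn=1$. We follow $Z\Nn$ through three operations.

\emph{Crossing a layer.} Write $A=A_k$, $Y=Y(A)$ and $\gamma=\gamma(A)$. Eliminating the lower ports and the layer changes $(Z,R)$ to $(Z',R')$. To compare them, attach $Y$ to the upper ports and eliminate downward. The two pivots have product $(A+4)(2+Y)-4=4e^\gamma$ and leave $R+Y$. Hence
\[
Z'\det(R'+Y)=4^{|V_k|}e^{\tr\gamma}Z\det(R+Y).
\]
Let $\phi'$ be values on the upper ports and $\phi$ the energy-minimizing values on the lower ports. The currents $j=R\phi$ and $j'=R'\phi'$ satisfy
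\[
j'=A\phi+(1+A/2)j,\qquad \phi'=(1+A/2)\phi+(1+A/4)j,
\]
that is, $j'\pm Y\phi'=e^{\pm\gamma}(j\pm Y\phi)$. The reflection matrix $\Sigma=(\Lambda-1)(\Lambda+1)^{-1}$ therefore becomes $e^{-\gamma}\Sigma e^{-\gamma}$. By the min--max principle, its positive eigenvalues do not increase. Since $\Nn=\det(1+\Lambda)\det(1+\Sigma_+)$, where $\Sigma_+$ is the positive part, $Z\Nn$ is multiplied by at most $4^{|V_k|}e^{\tr\gamma}$.

\emph{Enlarging.} Extend $R$ by zero to $V_k\cup V_{k+1}$, and replace $Y(A_k)$ by the larger form $Y(J_k)$. The nonzero $\mu_i$ do not increase and the new ones vanish. Thus $Z\Nn$ does not increase.

\emph{Shrinking.} Eliminate the ports of $V_k\setminus V_{k+1}$, and replace $Y(J_k)$ by the smaller form $Y(A_{k+1})$. By continuity we may assume that all $\mu_i>0$. Then
\begin{equation}\label{eq:dualnorm}
\Nn(R,Y)\det(Y/2)=\det R\,\prod_i\max\Bigl\{1,\frac{1+\mu_i^{-1}}2\Bigr\}.
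\end{equation}
The elimination preserves $Z\det R$. The eigenvalues of $Y(A_{k+1})$ relative to the Schur complement are the nonzero eigenvalues of $Y(A_{k+1})\oplus0$ relative to $R$, so they are dominated by the old $\mu_i^{-1}$. Hence $Z\Nn$ is multiplied by at most $e^{B(A_{k+1})-B(J_k)}$.

After the last layer, the full determinant is $Z\det R$. By \eqref{eq:dualnorm}, this is at most $Z\Nn e^{-B(J_H)}$. Multiplying the factors completes the proof.
\end{proof}

\subsection{The prism entropy of a planar set}

For finite $T\subset\Z^2$, put $\Gamma(T)=\tr\gamma(L_T)=\langle\log\det(s+L_T)\rangle$. Slicing $T$ into rows bounds this quantity.

\begin{lemma}\label{lem:gamma}
Every finite connected $K\subset\Z^2$ satisfies
\[
\Gamma(K)\le h|K|-\sigma p(K)-\rho\chi(K)+0.067\bigl(p(K)-\lceil2\sqrt{|K|}\rceil\bigr).
\]
If $x(K)<1$ and $K$ is not a rectangle, the right side can be lowered by a constant $c>0$.
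\end{lemma}

\begin{proof}
Let $K_1,\dots,K_b$ be the rows, and put $K_0=K_{b+1}=\varnothing$. Apply case (i) with $A_k=s+L_{K_k}$ and $J_k=s+L_{K_k\cup K_{k+1}}$, where the union is a union of graphs. Average over $s$.

Let $I$ run over the row segments and $U$ over the components of the unions, for $0\le k\le b$. Then $\sum|U|-\sum|I|$ is the number of column segments. Counting components as vertices minus edges gives $\#U-\#I=\chi(K)$. By \eqref{eq:pathavg},
\[
\Gamma(K)\le h|K|-\sigma p(K)-\rho\chi(K)+\sum_I(\varepsilon'-\varepsilon)(|I|)-\sum_U\varepsilon'(|U|).
\]

Fix a largest row, with $a$ vertices. Assign each $I$ to the component $U\supseteq I$ on the side away from that row, using the lower side for the row itself. If $U=I$, their total contribution is negative. Otherwise, suppose $q$ segments are assigned to $U$. Then $U$ spans $q-1$ gaps of their row and has at least one vertex outside that row. The total number of such outside vertices is at most the number of column segments minus $a$. Hence at most $p(K)-a-b$ segments have $U\ne I$. Each contributes less than $0.067$, and $a+b\ge\lceil2\sqrt{|K|}\rceil$. This proves the inequality.

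If $x(K)<1$, then $p(K)=a+b$, so the rows are intervals that increase toward the largest one. If $K$ is not a rectangle, we may assume after a reflection that $K_1\subseteq\dots\subseteq K_k\subsetneq K_{k+1}$. Take $s\in[1,4]$ and follow the preceding proof. After layer $k$ we have $-e^{-2\gamma}\le\Sigma\le0$, so $c\le R\le Y$ and $\Nn=\det(1+R^{1/2}Y^{-1}R^{1/2})$. The next enlargement thus lowers $\log\Nn$ by at least
\[
c\,\tr\bigl(Y(A_k)^{-1}-Y(A_{k+1})^{-1}[K_k,K_k]\bigr).
\]
Now $2Y(A)^{-1}=1+\langle(4-t)(t+A)^{-1}\rangle$, with the average over $t$. Eliminating the new vertices adds at least $1/2$ to the diagonal of $t+A_k$ at an endpoint. Since $1\le t+A_k\le12$, the trace is at least $c$. Averaging over $s$ gives the improvement.
\end{proof}

\section{The cost of a change of slice}\label{sec:junction}

By \eqref{eq:B}, the transfer inequality leads to ratios of planar tree counts. We bound these ratios after removing the smallest holes and connecting each slice.

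\subsection{Saturated domains}

Call a domain \emph{saturated} if no vacancy has four or more neighbors in it, and no two adjacent vacancies both have three or more.

\begin{lemma}\label{lem:saturate}
Every domain $S$ lies in a saturated domain $S^+$ with the same bounding box and
\[
\log\tau(S^+)\ge\log\tau(S)+(h+0.02)|S^+\setminus S|.
\]
\end{lemma}

\begin{proof}
The $k$ occupied neighbors of a vacancy are pairwise nonadjacent and have degree at most five. The Schur complement of $L_S$ onto them is therefore at most $5$. Adding the vacancy and eliminating it gives a pivot $k$ and adds the identity on the $(k-1)$-dimensional space of sum-zero vectors. The count is thus multiplied by at least $k(6/5)^{k-1}$.

This equals $4.32$ for $k=3$ and $6.912$ for $k=4$. Filling an offending vacancy or pair therefore gains at least $\frac12\log(4.32\cdot6.912)>h+0.02$ per vertex. The process stays in the bounding box, so it terminates.
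\end{proof}

\begin{lemma}\label{lem:holes}
Let $T$ be a slice of a saturated domain. Every hole of $T$ has at least $12$ boundary edges, and every component $K$ of $T$ satisfies $p(K)\ge\lceil2\sqrt{|K|}\rceil+4\eta(K)$.
\end{lemma}

Here a \emph{boundary edge} of a face is an edge with that face on exactly one side.

\begin{proof}
Since $K$ is induced, each hole of $K$ contains a component of $\Z^2\setminus K$. By saturation, this component has at least three points. It therefore meets at least four rows and columns in total, and so contains at least four gaps of $K$. The cells around it meet at least six rows and columns of cells, each of which contains two boundary edges. The holes of $T$ correspond to those of its components and retain these edges.
\end{proof}

\subsection{Faces}

Let $P$ be a finite subgraph of $\Z^2$. A \emph{strip} is an infinite row or column of unit cells, and its \emph{rungs} are the lattice edges between consecutive cells. A \emph{run} is the part of a strip between two consecutive rungs that belong to $P$. Let $G(P)$ count the runs that are not squares of $P$.

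\begin{lemma}\label{lem:faces}
Suppose $P$ contains a slice $T'$ of a saturated domain. Let $f$ count the bounded faces of $P$ that are not squares of $T'$. Then
\[
G(P)\le x(P)+2f,\qquad
\frac{\tau^+(P)}{\tau^+(T')}\le\Bigl(\frac92\Bigr)^{f}\Bigl(\frac43\Bigr)^{x(P)}12^{-\eta(T')}.
\]
\end{lemma}

\begin{proof}
If $P$ meets $a$ columns and $b$ rows, at least $a+b-2(m(P)+1)$ strips have a rung in $P$. A strip with $k\ge1$ such rungs has $k-1$ runs, and each square is a run twice. Since $|E(P)|-2\#\{\text{squares}\}=p(P)-2\chi(P)$, we obtain
\[
G(P)\le p(P)-a-b+2\eta(P)\le x(P)+2\eta(P).
\]
The first claim follows because $\eta(P)\le f$.

Write $|\varphi|$ for the number of boundary edges of a face $\varphi$; this is even and at least four. Each boundary edge of a hole ends a run inside that hole. Hence, summing over bounded faces of $P$,
\[
\sum_\varphi\bigl(|\varphi|/2-2\bigr)\le G(P)-2\eta(P)\le x(P).
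\]

By planar duality, $\tau^+(P)$ is the Gram determinant of the boundary cycles of the bounded faces. Each bounded face of $T'$ is a union of faces of $P$. Group the faces of $P$ accordingly, leaving the others single. Then $\tau^+(P)/\tau^+(T')$ is the Gram determinant, modulo the cycle space of $T'$, of the faces of $P$ with one omitted from each group.

Apply the Hadamard--Fischer inequality. A single face $\varphi$ contributes at most $|\varphi|$. For the group forming a face $\varphi'$ of $T'$, work only modulo the boundary of $\varphi'$; this bounds its contribution by $\prod_{\varphi\subseteq\varphi'}|\varphi|/|\varphi'|$. Squares of $T'$ cancel. Now use Lemma~\ref{lem:holes} and the inequality $k\le\frac92(\frac43)^{k/2-2}$, valid for even $k\ge4$.
\end{proof}

\subsection{Links}

A \emph{link} is an extra edge $e=uv$ between two points of $\Z^2$. Its \emph{scale} is
\[
\lambda_e=\max\{1,(|u-v|_1-2)/5\},
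\]
and its resistance is $72\lambda_e$. Note that $|u-v|_1\le7\lambda_e$.

For each slice $T$, choose links $\mathcal L(T)$ that form a minimum spanning tree on its components for the $\ell^1$ distance. Let $A(T)$ be the Laplacian of $T+\mathcal L(T)$. A link raises $\log\det(s+\cdot)$ by at most $\log(1+1/(36s))$. Since $\gamma(1/36)\le1/6$,
\begin{equation}\label{eq:screen}
\tr\gamma(A(T))\le\Gamma(T)+\frac{m(T)}6,\qquad
\log\frac{\det(4+A(T))}{\det(4+L_T)}\le\frac{m(T)}{144}.
\end{equation}

In the union of two slices, links may lie on cycles. The next lemma bounds their effect independently of their lengths.

\begin{lemma}\label{lem:drop}
Let $\mathcal K$ be a family of $k$ links between vertices of $P$, with $P+\mathcal K$ connected. Let $F\subseteq\mathcal K$ be a minimum spanning tree on the components of $P$, with respect to scale. Then
\[
\tau(P+\mathcal K)\le\tau^+(P)\;2^k\exp\Bigl(\frac{7k+2G(P)}{72}\Bigr)\prod_{e\in F}\frac1{72\lambda_e}.
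\]
\end{lemma}

\begin{proof}
We first find few edges of $P$ that carry all cycles through the links. Let $\mathcal G_0$ consist of the end rungs of the runs counted by $G(P)$. For each link $e$, fix a shortest lattice path between its ends, and form a set $\mathcal G_e$ as follows. If an edge of the path belongs to $P$, include it. If it lies beyond the outermost rung of $P$ in its strip, include that rung. Then $|\mathcal G_0|\le2G(P)$ and $|\mathcal G_e|\le7\lambda_e$.

We claim that any circulation on $P+\mathcal K'$, with $\mathcal K'\subseteq\mathcal K$, can be rerouted through $\mathcal G_0\cup\bigcup_{e\in\mathcal K'}\mathcal G_e$ without changing its link currents. Replacing each link by its path gives a circulation in $\Z^2$, which is the boundary of a finitely supported function $\psi$ on cells. By subtracting cycles of $P$, we may assume that $\psi$ vanishes on the squares of $P$.

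Consider an edge of $P$ outside the proposed set. It lies on none of the paths. Each adjacent cell is either a square of $P$, or begins a half-strip crossed by no edge of $P$ and no path. Thus $\psi$ vanishes on both sides, and the edge carries no current. This proves the claim.

Give the edges of $\mathcal G_0$ scale one, and give every other edge of $\bigcup\mathcal G_e$ the least scale $\lambda_e$ for which it belongs to $\mathcal G_e$. Let $\mathcal F$ be a minimum spanning forest of all these edges. By the claim, a circulation using links of scale at most $\lambda$ can be routed through edges of $\mathcal F$ of scale at most $\lambda$. Extend $\mathcal F$ to a maximal spanning forest $\overline{\mathcal F}$ of $P$. The added edges are bridges of $\overline{\mathcal F}+\mathcal K$, and Rayleigh monotonicity gives
\[
\tau(P+\mathcal K)\le\tau^+(P)\,\tau(\overline{\mathcal F}+\mathcal K).
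\]

Let $\mathcal C\subseteq\mathcal F\cup\mathcal K$ be the complement of a spanning tree of $\overline{\mathcal F}+\mathcal K$. It has $|\mathcal K\setminus F|$ elements. Since it breaks all cycles, it has, for every $\lambda$, at least as many elements of scale at most $\lambda$ as $\mathcal K\setminus F$ does. Hence $\prod_{a\in\mathcal C}\lambda_a\le\prod_{e\in\mathcal K\setminus F}\lambda_e$. The weight of the tree is therefore at most
\[
\prod_{e\in F}\frac1{72\lambda_e}\prod_{a\in\mathcal C\cap\mathcal F}\frac1{72\lambda_a}.
\]
Sum over all subsets $\mathcal C$ of $\mathcal F\cup\mathcal K$, and use $\sum_{a\in\mathcal F}1/\lambda_a\le2G(P)+7k$.
\end{proof}

Deleting vertices can make links longer, but only at a bounded cost per vertex.

\begin{lemma}\label{lem:lengths}
With $P$ and $F$ as above, suppose that $P$ contains a slice $T'$, and let $D$ be the set of its remaining vertices. Then
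\[
\sum_{e\in\mathcal L(T')}\log\lambda_e\le\sum_{e\in F}\log\lambda_e+2m(P)+\tfrac25|D|.
\]
\end{lemma}

\begin{proof}
Contract each component of $T'$ in $P+F$, and take a spanning tree rooted at a contracted vertex. Give each tree edge weight one if its child endpoint is in $D$, and zero otherwise. If the edge is a link $e=uv$, add $|u-v|_1-1\le6\lambda_e$. Two components of $T'$ that are consecutive on a tree path are at distance at most two more than the weight between them.

Fix $w\ge5$. Measure depth by weight, and cut every edge whose depth interval meets a uniformly shifted copy of $(w/2)\Z$. Paths within the remaining pieces have weight at most $w$, so the components in one piece can be connected by links of scale at most $w/5$. Since $\mathcal L(T')$ is a minimum spanning tree, its number of links with $5\lambda_e>w$ is at most the expected number of cuts. This expectation is at most
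\[
\frac{2|D|}w+\sum_{e\in F}\min\Bigl\{1,\frac{12\lambda_e}w\Bigr\}.
\]
Integrate against $dw/w$ over $[5,\infty)$, using $|F|=m(P)$ and $1+\log(12/5)<2$.
\end{proof}

\subsection{The junction estimate}

Define
\begin{gather*}
\theta=\tfrac12\log\tfrac92+\tfrac1{36},\qquad
\delta=\tfrac12\log\tfrac43+\tfrac1{72},\qquad
\kappa=\theta-\delta-\tfrac12\log\tfrac97,\qquad
\zeta=\tfrac12\log12-\theta,\\
\beta=\tfrac12\log\tfrac{13}3+\log\tfrac97-\theta-\tfrac15,\qquad
\Omega_1=\tfrac12\log2+\tfrac7{144},\qquad
\Omega_2=\Omega_1+\tfrac12\log72+\tfrac1{288}-\theta.
\end{gather*}
All of these are positive (Appendix~\ref{app:numbers}).

\begin{proposition}\label{prop:junction}
Let $T'$ be a slice of a saturated domain. Let $T$ be an adjacent slice, or the empty set with $m(T)=0$. Let $P$ be the union of the graphs $T$ and $T'$, and let $J$ be the Laplacian of $P+\mathcal L(T)+\mathcal L(T')$. Put $D=T\setminus T'$ and $\Delta=p(T')-p(P)$. Then
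\[
B(A(T'))-B(J)\le-\beta|D|+\kappa\Delta+\delta x(T')-\zeta\eta(T')+\Omega_1m(T)+\Omega_2m(T').
\]
\end{proposition}

\begin{proof}
Write $m,m',\eta',A'$ for $m(T),m(T'),\eta(T'),A(T')$. By \eqref{eq:B} and $|T'|\le|P|$,
\[
2\bigl(B(A')-B(J)\bigr)\le\log\frac{\tau(J)}{\tau(A')}-\log\frac{\det(4+J)}{\det(4+A')}.
\]
We have $\tau(A')=\tau^+(T')\prod_{e\in\mathcal L(T')}(72\lambda_e)^{-1}$. Lemmas~\ref{lem:faces}--\ref{lem:lengths} therefore give
\begin{align*}
\log\frac{\tau(J)}{\tau(A')}\le{}&2\theta f+2\delta x(P)-\eta'\log12+2\Omega_1(m+m')\\
&+\bigl(m'-m(P)\bigr)\log72+2m(P)+\tfrac25|D|.
\end{align*}
The graph $P$ has $2|D|+\Delta$ more edges than $T'$. By Euler's formula and the definition of $x$,
\[
f=|D|+\Delta+m(P)-m'+\eta',\qquad x(P)\le x(T')-\Delta.
\]

For the second ratio, add the vertices of $D$ to $T'$ as isolated vertices, gaining a factor $4^{|D|}$. Adding an edge between vertices of current degrees $a,b\le3$ multiplies $\det(4+\cdot)$ by at least
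\[
1+\frac1{4+a}+\frac1{4+b}\ge\frac97,
\]
as one sees by grounding all other vertices. If an endpoint is isolated, the factor is at least $\frac97\cdot\frac{13}{12}$. At most $m(P)$ components of $P$ miss $T'$, so by growing a spanning forest first we obtain this larger factor at least $|D|-m(P)$ times. With $J\ge L_P$ and \eqref{eq:screen},
\[
\log\frac{\det(4+J)}{\det(4+A')}\ge|D|\log\tfrac{13}3+(2|D|+\Delta)\log\tfrac97-m(P)\log\tfrac{13}{12}-\tfrac{m'}{144}.
\]

Subtract the two bounds. The coefficient of $m(P)$ is $2\theta+2+\log\frac{13}{12}-\log72<0$. The remaining coefficients are twice those in the statement.
\end{proof}

\section{Averaging over directions forces small boundary}\label{sec:average}

The term $\kappa\Delta$ has no fixed sign. Its sum is governed by Euler characteristics in the transverse directions, and adding the three directions turns it into a penalty for disconnected slices.

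\subsection{The averaged inequality}

Put $\Omega=\Omega_1+\Omega_2+\frac16$ and $\rho_*=\rho+2\kappa$, and define
\[
\Phi(T)=\Gamma(T)-h|T|+\delta x(T)+\Omega m(T)-\zeta\eta(T)-2\kappa\chi(T).
\]
In each direction, choose a \emph{central slice} $T_*$. For each pair of consecutive slices, let $T'$ be the one nearer to $T_*$ and let $T$ be the other. Let $\mathcal D$ be the sum of $|T\setminus T'|$ over these pairs. There are $|T_*|+\mathcal D$ segments perpendicular to the slices, so
\begin{equation}\label{eq:perimeter}
p(S)=\sum_kp(T_k)+|T_*|+\mathcal D.
\end{equation}

\begin{proposition}\label{prop:average}
For a saturated domain $S$ and any choice of central slices,
\[
3\bigl(\log\tau(S)-h|S|\bigr)\le\sum_{\mathrm{directions}}\Bigl[\sum_k\Phi(T_k)-\beta\mathcal D-B(A(T_*))+2\kappa\sqrt{|T_*|}+Cx(T_*)\Bigr].
\]
\end{proposition}

\begin{proof}
Slice in direction $3$, and include the two end pairs with $T=\varnothing$. Adding links does not decrease $\tau$, so case (ii) of Proposition~\ref{prop:transfer} gives
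\[
\log\tau(S)\le\sum_k\tr\gamma(A(T_k))-B(A(T_*))+\sum_{\text{pairs}}\bigl(B(A(T'))-B(J)\bigr).
\]
Every noncentral slice occurs once as $T$ and once as $T'$. The central slice occurs twice as $T'$.

Let $\chi_i$ be the sum of $\chi$ over the slices in direction $i$. Let $E_i$ count the edges of $S$ parallel to axis $i$, and let $F_{ij}$ count its unit squares parallel to axes $i,j$. Since $\Delta=p(T\cap T')-p(T)$,
\[
\sum_{\text{pairs}}\Delta=(2E_3-F_{13}-F_{23})-(2|S|-E_1-E_2)+p(T_*)=p(T_*)-\chi_1-\chi_2.
\]
Insert \eqref{eq:screen} and Proposition~\ref{prop:junction}. The second occurrence of $T_*$ costs at most $Cx(T_*)$, because $m\le x$. Finally, add the three directions; each $\chi_i$ appears twice.
\end{proof}

\subsection{Each slice pays for its defects}

Put $\ell(T)=2\sqrt{|T|}$ if $|T|\ge10^4$, and $\ell(T)=0$ otherwise. Put
\[
y(T)=p(T)-\ell(T)+\mathbf 1\{T\text{ is not a rectangle}\}.
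\]

\begin{lemma}\label{lem:slice}
There is $c_1>0$ such that every slice of a saturated domain satisfies
\[
\Phi(T)\le-\sigma\ell(T)-\rho_*-c_1y(T).
\]
\end{lemma}

\begin{proof}
We use four inequalities from Appendix~\ref{app:numbers}:
\begin{gather}
\sigma-\delta-0.067-\tfrac14(\rho_*-\zeta)>0.005,\qquad
3.9\,(\sigma-\delta-0.005)>\Omega-\rho_*,\label{eq:num1}\\
h-2\delta+2\kappa-\Omega>0.03,\qquad
2h-\gamma(2)-3\delta+2\kappa-\Omega>0.2.\label{eq:num2}
\end{gather}
For a component $K$ of $T$, put
\[
g(K)=\Gamma(K)-h|K|+\delta p(K)-\zeta\eta(K)-2\kappa\chi(K).
\]
Then $\Phi(T)\le\sum_Kg(K)+\Omega m(T)-\delta\ell(T)$. With $p_0=\lceil2\sqrt{|K|}\rceil$, Lemmas~\ref{lem:gamma} and~\ref{lem:holes} and the first part of \eqref{eq:num1} give
\[
g(K)+\rho_*\le-(\sigma-\delta)p_0-0.005\,(p(K)-p_0).
\]
Let $\xi=\ell(T)/|T|\le0.02$. Since $p_0\ge\xi|K|$,
\begin{equation}\label{eq:component}
g(K)+\rho_*\le-(\sigma-\delta)\xi|K|-0.005\,(p(K)-\xi|K|),
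\end{equation}
with a surplus of at least $(\sigma-\delta-0.005)(p_0-\xi|K|)$.

If $|K|\le|T|/2$, then \eqref{eq:component} also holds with $\Omega$ in place of $\rho_*$. For $|K|\ge3$ we have $p_0-\xi|K|\ge3.9$, and the second part of \eqref{eq:num1} applies. For $|K|=1,2$ we have $\Gamma(K)=0,\gamma(2)$, respectively, and \eqref{eq:num2} applies.

Use \eqref{eq:component} for a largest component and the stronger form for the others. This gives
\[
\Phi(T)\le-\sigma\ell(T)-\rho_*-0.005\,(p(T)-\ell(T)),
\]
which suffices when $p(T)-\ell(T)\ge1$. Otherwise $x(T)<1$, so $T$ is connected and has no holes. The last assertion of Lemma~\ref{lem:gamma} then supplies the indicator term.
\end{proof}

\subsection{Proof of the sharp bound}

For the central slice we use the following estimate, proved in Appendix~\ref{app:planar}.

\begin{lemma}\label{lem:central}
For every finite nonempty $T\subset\Z^2$, with $u=\sqrt{|T|}$,
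\[
B(A(T))\ge\sigma u^2+2\rho u+\tfrac54\log u-C\Bigl(1+x(T)+\sqrt{u\,x(T)}\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
First let $S$ be saturated, with $N=|S|$ large, and put $n=N^{1/3}$.

We dispose of large boundaries by the plane-wave argument of Kr\"oger \cite{Kroger}. Let $p_i$ count the segments parallel to axis $i$, and put $s_i=2-2\cos\vartheta_i$. The function $e^{\mathrm i\vartheta\cdot v}$ on $S$ has Rayleigh quotient $\sum_i(1-p_i/N)s_i$. Averaging over $\vartheta$ and using the concavity of the logarithm twice gives
\[
\log\tau(S)\le\tr\log(N^{-1}+L_S)\le N\,\mathbb E_\vartheta\log\Bigl(N^{-1}+\sum_i(1-p_i/N)s_i\Bigr)\le hN-c\,p(S)+C.
\]
Since $X(S)+r(S)\le2p(S)$, we may now assume that $p(S)\le Cn^2$.

In each direction, choose $T_*$ to minimize $e(T)/|T|$, where $e=\sigma\ell+c_1y/2$. Write $u=\sqrt{|T_*|}$ and $x_*=x(T_*)$. We have $\sum_ke(T_k)\le Cn^2$, $e(T_*)\ge cu$ and $u^2\le p(S)$. Hence $cn\le u\le Cn$, and $\ell(T_*)=2u$. Put
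\[
W=\sum_k\bigl(\sigma\ell(T_k)+c_1y(T_k)\bigr)+\beta\mathcal D+\sigma u^2-3\sigma n^2.
\]
Since $\sum_ke(T_k)\ge Ne(T_*)/u^2$ and $2n^3/u+u^2-3n^2\ge(u-n)^2$,
\[
W\ge\sigma(u-n)^2+cnx_*+\frac{c_1}2\sum_ky(T_k)+\beta\mathcal D.
\]
By \eqref{eq:perimeter}, also $\sigma X(S)\le W+\sigma\sum_ky(T_k)+\sigma\mathcal D\le CW$.

Lemmas~\ref{lem:slice} and~\ref{lem:central} bound the corresponding bracket of Proposition~\ref{prop:average} by
\[
\Psi(N)-hN-\rho_*(H-n)-W+C\bigl(1+|u-n|+x_*+\sqrt{nx_*}\bigr).
\]
For large $n$, the last term is at most $W/2+C$. The three values of $H$ are the sides of the bounding box, so their sum is at least $3n$. The three values of $W$ sum to at least $c(X(S)+r(S))$. This proves the theorem for saturated domains.

For general $S$, put $q=|S^+\setminus S|$. Since $\Psi(N)-hN$ is decreasing, Lemma~\ref{lem:saturate} gives
\begin{equation}\label{eq:withq}
\log\tau(S)\le\Psi(|S|)-c\bigl(X(S^+)+r(S^+)+q\bigr)+C.
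\end{equation}
Adding a vertex changes $X+r$ by a bounded amount, so the theorem follows.
\end{proof}

\section{The cube is the unique maximizer}\label{sec:cube}

Theorem~\ref{thm:bound} leaves only competitors of bounded excess. Almost all their slices are exact squares, which lets us remove the additive constant.

Fix a direction, let $v^2$ be the largest slice size, and put
\[
u_k=\sqrt{|T_k|},\qquad z_k=p(T_k)-\frac{2|T_k|}v=x(T_k)+\frac{2u_k(v-u_k)}v.
\]
Taking a largest slice as central in \eqref{eq:perimeter} gives
\begin{equation}\label{eq:rigid}
\sum_kz_k+\bigl(v-|S|^{1/3}\bigr)^2+\mathcal D\le X(S).
\end{equation}
Call a slice \emph{wide} if $u_k\ge v/2$. A wide slice has $z_k\ge x(T_k)+v-u_k$, and hence $|p(T_k)-2v|\le2z_k$. Every other slice has $z_k\ge u_k\ge1$.

\begin{lemma}\label{lem:rigid}
Suppose $|S|=n^3+O(1)$ and $X(S)=O(1)$, with $n$ a large integer. In each direction there are exactly $n$ wide slices. Each has $n^2+O(1)$ vertices, and all but $O(1)$ are $n\times n$ squares.
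\end{lemma}

\begin{proof}
By \eqref{eq:rigid}, the slices that are not wide have total size $O(1)$, and the wide slices have $u_k=n+O(1)$. Their number is therefore $n+a$ with $a=O(1)$. One of them has $z_k=O(1/n)$, so $2v=2n+b+O(1/n)$ for an integer $b=O(1)$.

All but $O(1)$ wide slices then have $p(T_k)=2n+b$, and so have at most $(n+b/2)^2$ vertices. The others satisfy both statements up to $O(1)$. Counting vertices and segments gives
\[
(n+a)(n+b/2)^2\ge n^3-O(1),\qquad (n+a)(2n+b)+(n+b/2)^2\le3n^2+O(1).
\]
The first inequality forces $a+b\ge0$ and the second $a+b\le0$. The first then reads $\frac34b^2n=O(1)$, so $a=b=0$.

Thus the numbers $|T_k|-n^2$, over the wide slices, have bounded sum and bounded total positive part. All but $O(1)$ of them vanish. A set with $n^2$ vertices and $p=2n$ is a square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
We show that, for large $n$, every $n^3$-vertex domain other than a cube satisfies
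\begin{equation}\label{eq:gap}
\log\tau(S)\le\log\tau(Q_n)-0.3.
\end{equation}
Suppose that $S$ does not. By \eqref{eq:withq} and \eqref{eq:box}, both $|S^+\setminus S|$ and $X(S^+)$ are bounded, so Lemma~\ref{lem:rigid} applies to $S^+$. Apply Proposition~\ref{prop:average} to $S^+$, with an $n\times n$ square $\square$ as each central slice.

A square slice has $\Phi=\Gamma(\square)-hn^2-2\kappa$, which equals $-2\sigma n-\rho_*+O(1/n)$ by \eqref{eq:rectgamma}. By Lemma~\ref{lem:slice}, each of the $O(1)$ other wide slices exceeds this value by at most $O(1/n)$. Each remaining slice has $\Phi\le-\rho_*$.

Let $H_1,H_2,H_3$ be the sides of the common bounding box of $S$ and $S^+$. Together with Lemma~\ref{lem:saturate}, these bounds give
\[
\log\tau(S)\le n\Gamma(\square)-B(L_\square)-\frac{\rho_*}3(H_1+H_2+H_3-3n)+o(1).
\]
Since $S$ is not a cube, $H_1+H_2+H_3\ge3n+1$. By \eqref{eq:cubeexact}, the first two terms total at most $\log\tau(Q_n)+0.1$. As $\rho_*/3>0.43$, we obtain \eqref{eq:gap}, a contradiction.
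\end{proof}

\section{General cardinalities}\label{sec:general}

The cube remains the limit shape for all $N$. At a finer scale, the penalty on nonrectangular slices competes with the boundary and can outweigh it.

\subsection{Asymptotics and stability}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
Following \cite{Tapp}, insert vertices in lexicographic order. Consider a vertex with three earlier neighbors, and suppose that the earlier vertices form a connected set. The insertion contributes a pivot $3$ and adds a triangle on those neighbors. By Rayleigh monotonicity, its multiplier decreases as the earlier set grows. The limiting multiplier is $e^h$: in a large cube almost all multipliers are near the limit, the others are bounded, and \eqref{eq:box} holds. So every such multiplier is at least $e^h$.

Build an $N$-vertex domain from a box whose sides differ by at most one, followed by part of a further layer in lexicographic order. All but $O(N^{1/3})$ added vertices have three earlier neighbors. By \eqref{eq:box}, $\log M_N\ge\Psi(N)-O(N^{1/3})$. Theorem~\ref{thm:bound} now gives the expansion of $\log M_N$, and shows that maximizers have $X(S)=O(N^{1/3})$.

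By \cite[Theorem 8]{EFKY}, every $N$-vertex set $S\subset\Z^3$ differs from some cube in at most $CN^{2/3}\sqrt{X(S)}$ vertices. This gives the bound $O(N^{5/6})$. If $N=n^3$, we may take the cube to have side $n$, at the cost of a factor two. Finally, Theorem~\ref{thm:bound} and \eqref{eq:gap} together give $\log(\tau(Q_n)/\tau(S))\ge cX(S)$.
\end{proof}

\subsection{Failure of isoperimetry}

Let $p_{\min}(N)$ be the minimum of $p$ over $N$-vertex sets. By \cite{AB,AC}, it is attained by a nearly cubic box with a nearly square partial layer. In particular,
\begin{equation}\label{eq:profile}
p_{\min}(N)=3n^2-2n+\bigl\lceil2\sqrt{N-n^3+n^2}\,\bigr\rceil\qquad(n^3-n^2<N\le n^3).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:noniso}]
Put $n=j^3$, so that $N=n^3-j^2n$. By \eqref{eq:box}, the box with sides $n-j,n,n+j$ has logarithmic count $\Psi(N)-O(j^2)$. Every maximizer $S$ therefore has $X(S)+r(S)=O(j^2)$. Suppose that $p(S)=p_{\min}(N)$. By \eqref{eq:profile},
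\begin{equation}\label{eq:small}
p(S)\le3n^2-j^2-j/4+1.
\end{equation}

Fix a direction, and call a slice \emph{good} if it is a rectangle with $z_k<1$. By \eqref{eq:rigid}, all but $O(j^2)$ slices are good, and good slices have sides $(1+o(1))n$. Some good slice $T$ has $z_k=O(j^2/n)$, and hence $|T|\ge v^2-O(j^2)$. The projection of $S$ has at most $v^2+\mathcal D$ points. It therefore has $w=O(j^2)=o(n)$ points outside $T$, which forces every good slice to lie in $T$.

Deleting the vertices of $S$ over these $w$ points removes $O(j^2w)$ vertices. It lowers $p$ by at least $w$, since intersecting a slice with a rectangle creates no new segments. By \eqref{eq:profile}, $w\le1+O(j^2w/n)$, so $w\le1$.

Intersect the three prisms obtained in this way. The result is a box $\mathcal B$ with $|\mathcal B|\ge N-O(j^2)$ and $p(\mathcal B)\le p(S)$. By \eqref{eq:rigid} applied to $\mathcal B$, its sides are $n+a_i$ with $a_i=O(j)$. Put $e_1=\sum_ia_i$ and $e_2=\sum_{i<k}a_ia_k$. The volume bound and \eqref{eq:small} become
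\[
ne_1+e_2\ge-j^2-O(1),\qquad 2ne_1+e_2\le-j^2-j/4+1.
\]
Since $e_1$ is an integer and $|e_2|+j^2=o(n)$, they force $e_1=0$. They are then incompatible for large $j$.
\end{proof}

\section{Concluding Remarks}

Two parts of Zhang's conjecture are not proved here. The first is $d=3$ with $n<n_0$. Our constants are effective, but we have not computed $n_0$, and the small margins in \eqref{eq:num1} and \eqref{eq:num2} would make it large.

The second is $d\ge4$. Proposition~\ref{prop:transfer} holds for arbitrary cross-sections, but Section~\ref{sec:junction} uses their planarity. Extending this proof requires a junction estimate for nonplanar slices.

By Theorem~\ref{thm:noniso}, a classification for every $N$ cannot be confined to edge-isoperimetric sets. It would also be interesting to know whether the exponent $5/6$ in Corollary~\ref{cor:shape} is sharp.

\appendix

\section{Rectangular estimates and the central slice}\label{app:planar}

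Put $h_2=\langle\gamma(s)\rangle$ and $\alpha=\langle\omega(s)\rangle=\log(1+\sqrt2)$. These are the planar bulk and boundary constants of \cite{Z1}. By \eqref{eq:constants},
\[
h_4:=\langle\gamma(s+4)\rangle=h_2+2\sigma,\qquad\alpha_4:=\langle\omega(s+4)\rangle=\alpha-2\rho.
\]

\subsection{Rectangles and boxes}

Let $T$ be an $a\times b$ rectangle, and let $a,b,H=(1+o(1))n$. Apply \eqref{eq:path} to each eigenvalue of $L_a$. Concavity gives $\gamma(2-2\cos\vartheta)\ge2\alpha\vartheta/\pi$ on $[0,\pi]$. Hence $\varepsilon(a)=O(n^{-2})$, while $\varepsilon'(a)$ and $\langle\tr\log(1-e^{-2b\gamma(s+L_a)})\rangle$ are $O(1/n)$. It follows that
\begin{align}
\Gamma(T)&=hab-\sigma(a+b)-\rho+O(1/n),\label{eq:rectgamma}\\
\log\det(4+L_T)&=h_4ab-\alpha_4(a+b)+O(1).\label{eq:rectfour}
\end{align}
By \cite[Appendix A]{Z1}, $\log\tau(T)=h_2ab-\alpha(a+b)-\frac12\log n+O(1)$. Thus
\[
B(L_T)=\sigma ab+\rho(a+b)+\tfrac54\log n+O(1).
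\]

The matrix--tree theorem and \eqref{eq:path} give
\[
\log\tau(T\times\{1,\dots,H\})=H\Gamma(T)-B(L_T)+\sum_\mu\log\bigl(1-e^{-2H\gamma(\mu)}\bigr),
\]
where $\mu$ runs over the positive eigenvalues of $L_T$. The last sum is $O(1)$, which proves \eqref{eq:box}. For the cube, $e^{4\alpha}>33$ bounds its absolute value by $\sum_{k\ge1}(2k+1)/(33^k-1)<0.1$. Therefore
\begin{equation}\label{eq:cubeexact}
n\Gamma(\square)-B(L_\square)\le\log\tau(Q_n)+0.1.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:central}}

Write $x=x(T)$. By \cite[Proposition 7.3]{Z1}, a connected planar set with $u^2$ vertices has logarithmic tree count at most
\[
h_2u^2-2\alpha u-\tfrac12\log u+C.
\]
Translating the components of $T$ until they touch gives the same bound for $\log\tau^+(T)\ge\log\tau(A(T))$. Since $A(T)\ge L_T$, it suffices by \eqref{eq:B} to prove
\begin{equation}\label{eq:four}
\log\det(4+L_T)=h_4|T|-\alpha_4p(T)+O\bigl(1+x+\sqrt{ux}\bigr).
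\end{equation}

\emph{Short segments.} Suppose that $q$ horizontal segments have length at most $k\le u/4$. Deleting them leaves at least $u^2-kq$ vertices, in at most $p(T)-q$ rows and columns in total. Hence $p(T)-q\ge2u-2kq/u$, and so $q\le2x$. For $k>u/4$ we have $q\le u^2\le16k^2$. Thus $T$ has $O(x+k^2)$ segments of length at most $k$, for every $k$.

\emph{Corners.} A \emph{corner} is a $2\times2$ block whose two rows differ and whose two columns differ in occupancy. If $T$ meets $a$ columns and $b$ rows, it has at most $x$ gaps, and $ab-|T|\le ux+x^2/4$. Put $k=1+\lceil\sqrt{ab-|T|}\,\rceil$.

At most $x+k$ nonempty rows have a gap or miss $k$ or more occupied columns. Two other rows, if unequal, differ in one of the first $k$ or last $k$ occupied columns. These columns contain at most $2k+x$ segments, so there are $O(k+x)$ unequal pairs of consecutive rows. Each corner lies at the end of a segment in such a pair. The number of corners is therefore $O(k+x)=O(1+x+\sqrt{ux})$.

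\emph{Locality.} Let $U(v)$ be the diagonal entry of $\log(4+L_T)$ at $v$. Expand it in powers of $(4-L_T)/8$, which has norm at most $1/2$. Changing the graph beyond graph distance $k$ from $v$ then changes $U(v)$ by $O(2^{-k})$. In the full plane $U=h_4$. At depth $i$ in a half-plane, $U=h_4+t_i$ with $t_i=O(2^{-i})$.

Let $\widetilde U(v)$ be $h_4$ plus the four terms $t_i$ given by the distances from $v$ to the ends of its two segments. Suppose that there is no corner within distance $k$ of $v$, and that both segments are longer than $2k+1$. Then the graph near $v$ is a plane or a half-plane, so $U(v)-\widetilde U(v)=O(2^{-k})$. By the two counts above, this condition fails for $O(k^3(1+x+\sqrt{ux}))$ vertices. Summing over $k$ bounds $\sum_v|U(v)-\widetilde U(v)|$ by the error in \eqref{eq:four}.

Up to the same error, $\sum_v\widetilde U(v)=h_4|T|+2p(T)\sum_it_i$. Comparing with \eqref{eq:rectfour} for large squares gives $2\sum_it_i=-\alpha_4$, which proves \eqref{eq:four}.\qed

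\section{Numerical values}\label{app:numbers}

Felker and Lyons \cite{FL} computed $h=1.673389\ldots$ with rigorous error bounds. The constant $h_2=1.166243\ldots$ is $4/\pi$ times Catalan's constant. Expanding the logarithm in $h_4$ gives
\[
2\sigma=\log8-h_2-\sum_{k\ge1}\frac1{2k\,64^k}\binom{2k}k^2,
\]
where each term is less than a quarter of the preceding one. Also $\rho=\frac14(2\gamma(4)-\gamma(8))$. The other constants are explicit combinations of logarithms. The following values have error less than $10^{-5}$.
\[
\begin{array}{ccccccccc}
\sigma&\rho&\theta&\delta&\kappa&\zeta&\beta&\Omega&\rho_*\\ \hline
.43973&.30827&.77982&.15773&.49643&.46264&.00467&2.31902&1.30112
\end{array}
\]
The left sides of \eqref{eq:num1} exceed $0.0053$ and $1.08$, while $\Omega-\rho_*<1.02$. The left sides of \eqref{eq:num2} exceed $0.031$ and $0.23$.

Finally, \eqref{eq:pathavg} gives
\begin{align*}
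\varepsilon'(1)-\varepsilon(1)&=\alpha+h_2-h-\rho<0.066,\\
\varepsilon'(2)&=\tfrac12\bigl(\gamma(4)+\gamma(6)-\gamma(2)\bigr)-2\sigma-\rho<0.067.
\end{align*}
Since $\varepsilon'$ decreases and $\varepsilon>0$, we have $\varepsilon'(a)-\varepsilon(a)<0.067$ for every $a\ge1$.

\end{document}
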